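\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\p}{\partial}

\begin{document}
\title[Counting on a light cone]
{A short proof of orbital counting on a light cone for geometrically
finite rank one groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kim's counting theorem for discrete orbits of
null vectors under geometrically finite subgroups of $SO(n,1)$,
$SU(n,1)$ and $Sp(n,1)$, and correct its leading constant. For
invariant norms, the asymptotic and its error term come from a scalar
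wave equation. Arbitrary norms follow by differentiating in the base
point. No representation theory or ergodic theory is used.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the growth of a discrete orbit on the light cone of
$\F^{n,1}$, where $\F=\R,\mathbb C$ or $\mathbb H$. We prove the main
theorem of Kim \cite{Kim} directly from the spectral gap of the
Laplacian on functions. One argument covers the three families of
groups, with or without cusps.

Let $G$ be $SO(n,1)$, $SU(n,1)$ or $Sp(n,1)$, and let $X$ be its
symmetric space, of real dimension $m\geq2$, with the usual metric of
curvature in $[-4,-1]$. Let $D$ be the Hausdorff dimension of $\p X$,
that is, the volume entropy of $X$. Let $K$ be the stabilizer of a
point $o\in X$. If $\Gamma\subset G$ is geometrically finite with
critical exponent $\delta>D/2$, then the bottom of the spectrum of
$-\Delta$ on $Y=X/\Gamma$ is the simple eigenvalue $\delta(D-\delta)$.
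Let $\phi_0$ be its positive eigenfunction of $L^2$-norm one. Choose
$s_\Gamma\in(D/2,\delta)$ so that the rest of the spectrum lies in
$[s_\Gamma(D-s_\Gamma),\infty)$. Let $\nu$ be the Patterson--Sullivan
measure at $o$, scaled so that
\begin{equation}\label{poisson}
\phi_0(x)=\int_{\p X}e^{-\delta B_u(x)}\,d\nu(u),
\end{equation}
where $B_u$ is the Busemann function at $u$ that vanishes at $o$. (The
proof will show that exactly one measure satisfies \eqref{poisson}.)

A null vector $v_0\ne0$ determines a point $\xi\in\p X$. We lift $\nu$
to $K$ through the map $k\mapsto\xi k$. We write $c_{\phi_0}$ for the
integral of $\phi_0$ over the horosphere based at $\xi$ and passing
through $o$, taken modulo the stabilizer $\Gamma_0$ of $v_0$ in
$\Gamma$.

\begin{theorem}\label{main}
Let $\Gamma\subset G$ be a geometrically finite discrete group with
$\delta>D/2$, and let $v_0\neq0$ be a null vector whose orbit
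$v_0\Gamma$ is discrete. Then $0<c_{\phi_0}<\infty$, and every norm on
$\F^{n,1}$ satisfies, as $T\to\infty$,
\[
\#\{v\in v_0\Gamma:\|v\|<T\}\sim
c_{\phi_0}\delta^{-1}T^\delta\int_K\|v_0k\|^{-\delta}\,d\nu(k).
\]
For a $K$-invariant norm,
\[
\#\{v\in v_0\Gamma:\|v\|<T\}=
c_{\phi_0}\phi_0(o)\delta^{-1}T^\delta\|v_0\|^{-\delta}
\bigl(1+O(T^{-\delta'})\bigr),
\qquad \delta'=\frac{2(\delta-s_\Gamma)}{m+4}.
\]
\end{theorem}

This is \cite[Theorem 1.1]{Kim}, with an explicit $\delta'$ and two
corrections to the constant. The arXiv text has Haar measure $dk$ in
place of $d\nu(k)$, and Remark \ref{haar} shows that this version is
false whenever the limit set is not all of $\p X$. That statement also
omits the factor $\phi_0(o)$, which does appear in \cite[\S10]{Kim}.
The form with $g_0^{-1}Kg_0$ follows by applying Theorem \ref{main} to
$g_0\Gamma g_0^{-1}$, $v_0g_0^{-1}$ and the norm $v\mapsto\|vg_0\|$. We
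need no hypothesis on the stabilizer of $v_0$, and $\Gamma$ may have
torsion.

Kim's proof follows Kontorovich and Oh \cite{KO}. It uses bounds on
matrix coefficients of complementary series, estimates for $\phi_0$ in
Heisenberg coordinates, and an iterated thickening of horospheres. For
general norms it also uses the classification of horospherically
invariant measures \cite{Bu,Ro}. The asymptotic without an error term
can instead be derived from mixing of the Bowen--Margulis--Sullivan
measure, even for $\delta\le D/2$ \cite{Ro,OS,PP}. Effective results
based on matrix coefficients are given in \cite{MO} for $SO(n,1)$, and
by a short argument in \cite{Ed} for lattices.

The work closest to ours is the spectral method of Lax and Phillips
\cite{LP}, to whom counting by the wave equation is due. Kontorovich
\cite{Ko}, Kontorovich and Lutsko \cite{KL} and Lutsko \cite{Lu}
developed it for horospheres and sphere packings in real hyperbolic
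space. From them we take the idea of recovering a truncated counting
function from a second order equation and the spectral theorem. In
their setting, Kontorovich and Lutsko obtain a better exponent than our
$\delta'$. Our simplifications are a truncation that needs no
coordinates on horospheres, and a deduction of general norms from
invariant ones by calculus alone. To our knowledge these two steps are
new. The identity behind the second, Lemma \ref{derivative}, is an
elementary form of the cyclicity of the spherical vector, or
injectivity of the Poisson transform, due to Kostant and Helgason
\cite{Kos,He}.

\medskip
{\bf Notation:} A norm on $\F^{n,1}$ satisfies $\|zv\|=|z|\|v\|$ for
$z\in\F$. An orbit is discrete if it has no accumulation point in
$\F^{n,1}$. We put $d=\dim_\R\F$ and $\rho=D/2$, so that $m=dn$ and
$D=m+d-2$. Sums over $v$ run over $v_0\Gamma$. Implied constants may
depend on $\Gamma$, $v_0$ and $s_\Gamma$.

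\medskip
{\bf Outline of the proof:} Each null vector $v$ defines a Busemann
function $B_v$, and we study
\[
\cN(t,x)=\#\{v\in v_0\Gamma:B_v(x)<t\}
\]
for all $x\in X$ at once. Every function of $t-B_v(x)$ solves a wave
equation, and hence so does a smoothing of $\cN$. Outside a ball of
radius $t+O(1)$ in $Y$, the function $\cN$ is bounded. Cutting it off
there creates a source term of $L^2$-norm $O(e^{\rho t})$, the square
root of the volume. Since $\rho<\delta$, Duhamel's formula gives
$\cN(t,x)\sim c\phi_0(x)e^{\delta t}$ with a power saving.

Next we differentiate a smoothed form of this asymptotic in $x$, at
$x=o$. This weights each $v$ by a polynomial in its direction, and
every polynomial occurs. So the directions equidistribute, which gives
the count for every norm.

\medskip
{\bf Organization of the paper:} Section \ref{pre} lists the facts we
quote. Section \ref{horo} bounds $\cN$ outside a ball, and Section
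\ref{wave} proves its asymptotic. Section \ref{bottom} evaluates the
constant. Section \ref{equid} treats directions, and Section
\ref{counting} concludes.

\section{Preliminaries}\label{pre}
Vectors are rows, with scalars acting on the left and $G$ on the right.
The form is
$\langle v,w\rangle=\sum_{i\le n}v_i\bar w_i-v_{n+1}\bar w_{n+1}$, and
$*$ denotes conjugate transpose. We realize $X$ as the unit ball of
$\F^n$, with $o=0$ and $\p X$ the unit sphere. Put
$\hat x=(x,1)/\sqrt{1-|x|^2}$ for $x\in X$, so that
$\cosh\dist(x,y)=|\langle\hat x,\hat y\rangle|$. A ball of radius $r$
has volume $O(e^{Dr})$.

An integral over $Y$ means the integral over a fundamental domain,
divided by the number of elements of $\Gamma$ that act trivially on
$X$. We write $(\cdot,\cdot)$ and $\|\cdot\|_2$ for the inner product
and norm of $L^2(Y)$. The group $\Gamma$ acts properly discontinuously
on the complement in $\p X$ of its limit set $\Lambda$. We use two
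facts about geometrically finite groups, both of which are also inputs
to \cite{Kim}.

\begin{enumerate}
\item[(A)] Every $\eta\in\Lambda$ is conical or bounded parabolic
\cite{Bo}. In the first case, a sequence in $o\Gamma$ tends to $\eta$
within bounded distance of a geodesic ray. In the second, the
stabilizer of $\eta$ in $\Gamma$ acts cocompactly on
$\Lambda\setminus\{\eta\}$.
\item[(B)] If $\delta>\rho$, the bottom of the spectrum of $-\Delta$ on
$L^2(Y)$ is $\lambda_0=\delta(D-\delta)$ \cite{Co,CI}. The essential
spectrum lies in $[\rho^2,\infty)$; see \cite{LP,Ha}, and
\cite[Theorem B]{BP} for orbifolds.
\end{enumerate}

Thus $\lambda_0$ is an isolated eigenvalue. As $Y$ is connected, it is
simple and has a positive eigenfunction. This provides the $\phi_0$ and
$s_\Gamma$ of the introduction.

\section{Busemann functions and horoballs}\label{horo}
Write a null vector $v\neq0$ as $v=v_{n+1}(u_v,1)$, with direction
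$u_v\in\p X$, and put $t_v=\log|v_{n+1}|$. Then
\begin{equation}\label{buse}
B_v(x):=\log|\langle v,\hat x\rangle|
=t_v+\log|1-u_vx^*|+\log\cosh\dist(o,x)
\end{equation}
is the Busemann function at $u_v$ with value $t_v$ at $o$. In
particular $B_u=B_{(u,1)}$ in \eqref{poisson}. We have the standard
identities
\begin{equation}\label{lap}
B_{vg}(xg)=B_v(x)\quad(g\in G),\qquad |\nabla B_v|=1,\qquad
\Delta B_v=D.
\end{equation}
So $\cN(t,\cdot)$ is $\Gamma$-invariant. By discreteness it is locally
bounded, and $t_v$ has a minimum $t_*$ on $v_0\Gamma$. Put
$r(x)=\dist(x,o\Gamma)$.

\begin{lemma}\label{far}
There are constants $q$ and $C$ such that $\cN(t,x)\le q$ whenever
$r(x)\geq t+C$.
\end{lemma}

\begin{proof}
If $v_0\gamma=zv_0$ with $z\in\F$, then $|z|=1$, since otherwise the
vectors $v_0\gamma^k=z^kv_0$, $k\in\mathbb Z$, accumulate at $0$. Hence
the number $q$ of orbit vectors with direction $\xi$ is finite. Every
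direction in $\xi\Gamma$ carries the same number.

Since $B_{v_0}(o\gamma)=t_{v_0\gamma^{-1}}\geq t_*$ for all
$\gamma\in\Gamma$, the point $\xi$ is not conical. Therefore there is
$\kappa>0$ such that each point of $\xi\Gamma\setminus\{\xi\}$ can be
moved, by an element of $\Gamma$ fixing $\xi$, to Euclidean distance at
least $\kappa$ from $\xi$. Indeed, for $\xi\in\Lambda$ this follows
from (A), and otherwise $\xi$ is isolated in $\xi\Gamma$.

Suppose $\cN(t,x)>q$. Then two orbit vectors $v,w$ with different
directions satisfy $B_v(x),B_w(x)<t$. Moving $(v,w,x)$ by $\Gamma$, we
may assume $|u_v-u_w|\geq\kappa$, and then by symmetry that
$|u_v-x|\geq\kappa/2$. It follows that
\[
|1-u_vx^*|\geq1-\operatorname{Re}(u_vx^*)\geq\tfrac12|u_v-x|^2
\geq\kappa^2/8 .
\]
Now \eqref{buse} gives $t>t_*+\log(\kappa^2/16)+r(x)$.
\end{proof}

\section{The wave equation}\label{wave}
\begin{proposition}\label{radial}
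There is $c\geq0$ such that for every $x\in X$, as $t\to\infty$,
\[
e^{-\delta t}\cN(t,x)=c\,\phi_0(x)+O_x(e^{-\delta't}).
\]
\end{proposition}

\begin{proof}
({\bf Step I: Truncation.}) For $0<\epsilon<1$ choose a smooth
$f_\epsilon:\R\to[0,1]$ that equals $0$ on $(-\infty,0]$ and $1$ on
$[\epsilon,\infty)$, with $|f_\epsilon'|\le2/\epsilon$. Implied
constants in this proof do not depend on $\epsilon$. Put
\[
F(t,x)=\sum_vf_\epsilon(t-B_v(x)),\qquad \Box=\p_t^2-D\p_t-\Delta .
\]
The sum is locally finite, and $\Box F=0$ by \eqref{lap}.

Fix a smooth nonnegative averaging kernel of mass one on $\R\times X$,
invariant under $\R\times G$ and supported where
$|t-t'|+\dist(x,x')<1$. Apply it to the indicator function of
$\{r(x)\le t+C+1\}$. The result $\omega(t,x)$ is smooth and
$\Gamma$-invariant, with bounded first and second derivatives. It
equals $1$ where $r(x)\le t+C$, and $0$ where $r(x)\geq t+C+2$.

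Let $U=\omega F$. Each $U(t)=U(t,\cdot)$ is smooth and compactly
supported on $Y$, and $U(t)=0$ for $t\le t_0:=-C-2$. The source term
\[
R:=\Box U=F\,\Box\omega+2\,\p_tF\,\p_t\omega-2\,\nabla F\cdot\nabla\omega
\]
is supported where $t+C\le r(x)\le t+C+2$. There at most $q$ terms
contribute to $F$, $\p_tF$ and $\nabla F$, by Lemma \ref{far}, so
$R=O(\epsilon^{-1})$. For fixed $t$, this part of $Y$ is covered by a
ball of radius $t+C+2$ in $X$. Hence
\begin{equation}\label{source}
\|R(t)\|_2\ll\epsilon^{-1}e^{\rho t}.
\end{equation}

({\bf Step II: Duhamel's formula.}) Let $A=\Delta+\rho^2$. The function
$V=e^{-\rho t}U$ satisfies $V''=AV+e^{-\rho t}R$ and vanishes for
$t\le t_0$. Therefore
\[
U(t)=\int_{t_0}^tW(t-\tau)R(\tau)\,d\tau,\qquad
W(h)=e^{\rho h}\,\frac{\sinh(h\sqrt A)}{\sqrt A}.
\]
(Project to a bounded spectral interval of $A$, use variation of
constants, and let the interval increase.) For $h\geq0$ we have
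\[
W(h)\phi_0=\frac{e^{\delta h}-e^{(D-\delta)h}}{2\delta-D}\,\phi_0 .
\]
On $\phi_0^\perp$ we have $A\le(s_\Gamma-\rho)^2$, so there $W(h)$ has
norm $O(e^{s_\Gamma h})$. Put
\[
c_\epsilon=\frac1{2\delta-D}\int_{t_0}^\infty
e^{-\delta\tau}(R(\tau),\phi_0)\,d\tau .
\]
By \eqref{source} this integral converges, and its part over $\tau>t$
is $O(\epsilon^{-1}e^{(\rho-\delta)t})$. As $D-\delta<\rho<s_\Gamma$,
inserting \eqref{source} in Duhamel's formula gives, for $t\geq0$,
\begin{equation}\label{L2}
\|U(t)-c_\epsilon e^{\delta t}\phi_0\|_2\ll\epsilon^{-1}e^{s_\Gamma t}.
\end{equation}

({\bf Step III: Pointwise estimate.}) Fix $x$, and let constants depend
on it. For large $t$ we have $U(t)=F(t)$ on the unit ball about $x$. If
$\dist(x,y)<\epsilon$, then $\phi_0(y)=\phi_0(x)(1+O(\epsilon))$ and
\[
F(t-\epsilon,y)\le\cN(t,x)\le F(t+2\epsilon,y).
\]
Average over these $y$, which fill a ball of volume $\gg\epsilon^m$. By
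\eqref{L2} and the Cauchy--Schwarz inequality,
\begin{equation}\label{point}
e^{-\delta t}\cN(t,x)=c_\epsilon\phi_0(x)(1+O(\epsilon))
+O\bigl(\epsilon^{-1-m/2}e^{-(\delta-s_\Gamma)t}\bigr).
\end{equation}
Let $t\to\infty$ with $\epsilon$ fixed. The upper and lower limits of
the left side are finite, and both are
$c_\epsilon\phi_0(x)(1+O(\epsilon))$. So $c_\epsilon$ stays bounded as
$\epsilon\to0$, the two limits have a common value $c\phi_0(x)$, and
$c_\epsilon=c+O(\epsilon)$. In particular $c=\lim c_\epsilon$ does not
depend on $x$. Now take $\epsilon=e^{-\delta't}$ in \eqref{point}.
\end{proof}

Since $\cN(t,x)=0$ for $t$ near $-\infty$, the function
$a_x(t)=e^{-\delta t}\cN(t,x)$ is bounded on all of $\R$. We use this
in the next two sections.

\section{Bottom eigenfunction and the constant}\label{bottom}
\begin{proposition}\label{constant}
We have $c>0$ and $c_{\phi_0}=\delta\,c\,e^{\delta t_{v_0}}$.
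\end{proposition}

\begin{proof}
Let $e^{\tau\Delta}$ act on nonnegative functions through the heat
kernel of $X$. On $\Gamma$-invariant functions this is the heat
semigroup of $Y$. If $Z$ is a standard Gaussian variable, then
\[
e^{\tau\Delta}(g\circ B_v)=\E\,g(B_v+D\tau-\sqrt{2\tau}Z).
\]
Indeed, for $g\in C_c^\infty(\R)$ both sides are, by \eqref{lap},
bounded solutions of the heat equation with the same initial value, and
such solutions are unique on $X$. The identity then extends to all
Borel $g\geq0$. Take $g=1_{(-\infty,t)}$, sum over $v$, and complete
the square in the Gaussian integral. With $\cN_t=\cN(t,\cdot)$, we get
\begin{equation}\label{heat}
e^{\tau(\Delta+\lambda_0)}\cN_t(x)
=e^{\delta t}\,\E\,a_x\bigl(t+(2\delta-D)\tau+\sqrt{2\tau}Z\bigr)
\longrightarrow c\,e^{\delta t}\phi_0(x)
\end{equation}
as $\tau\to\infty$, by dominated convergence.

By symmetry of the heat kernel, the integral over $Y$ of the left side
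against $\phi_0$ equals $\int_Y\cN_t\phi_0$ for every $\tau$. So
Fatou's lemma gives $\int_Y\cN_t\phi_0\geq ce^{\delta t}$. Conversely,
let $\psi\in L^2(Y)$ satisfy $0\le\psi\le\cN_t$. Then
$e^{\tau(\Delta+\lambda_0)}\psi\to(\psi,\phi_0)\phi_0$ in $L^2$, so
\eqref{heat} gives $(\psi,\phi_0)\le ce^{\delta t}$. Letting $\psi$
increase to $\cN_t$ and unfolding, we find
\[
ce^{\delta t}=\int_Y\cN_t\,\phi_0
=\int_{\{B_{v_0}<t\}/\Gamma_0}\phi_0=\int_{-\infty}^tJ(h)\,dh,
\]
where $J(h)$ is the integral of $\phi_0$ over $\{B_{v_0}=h\}/\Gamma_0$.

Hence $c>0$, and $J(h)=\delta ce^{\delta h}$ for almost every $h$. The
time-$\sigma$ flow of $\nabla B_{v_0}$ multiplies horospherical area by
$e^{D\sigma}$, and $\nabla\log\phi_0$ is bounded by the Harnack
inequality. So $J(h+\sigma)=e^{O(|\sigma|)}J(h)$, and the formula for
$J$ holds for every $h$. Take $h=t_{v_0}$.
\end{proof}

\section{Equidistribution of directions}\label{equid}
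Regard $\F$ as the Euclidean space $\R^d$. The real polynomials on $\F$
are spanned by those of the form $Q(z)=|z|^{2j}H(z)$, with $H$ harmonic
and homogeneous of some degree $l$. For such a $Q$ put
\[
p_Q(s)=\prod_{i=0}^{j+l-1}(s+2i)\ \prod_{i=0}^{j-1}(s+2i+2-d).
\]
The roots of $p_Q$ are real and at most $\max(0,d-2)$, which is less
than $\rho$.

\begin{lemma}\label{derivative}
For $a\in\F$ and $f\in C^\infty(\R)$,
\[
Q(\p_z)\,f(\tau-\log|1-az|)\big|_{z=0}=Q(\bar a)\,(p_Q(\p)f)(\tau).
\]
\end{lemma}

\begin{proof}
By the chain rule, the left side is a linear combination of derivatives
of $f$ at $\tau$, with coefficients polynomial in $a$. So we may assume
$f(\tau)=e^{s\tau}$ and $a\ne0$.

The Euclidean Laplacian sends $|y|^{-s}$ to $s(s+2-d)|y|^{-s-2}$. We
also have Hobson's classical formula
$H(\p)g(|y|^2)=2^lH(y)g^{(l)}(|y|^2)$. It follows by induction on $l$
from $H(\p)=l^{-1}\sum_i\p_i\circ(\p_iH)(\p)$, using Euler's identity
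and the harmonicity of $H$. Together these give
\[
Q(\p_y)|y|^{-s}=p_Q(s)\,H(-y)\,|y|^{-s-2j-2l}.
\]
Since $|1-az|^{-s}=|a|^{-s}|z-a^{-1}|^{-s}$, we evaluate at
$y=-\bar a/|a|^2$ and multiply by $|a|^{-s}$. The result is
$p_Q(s)|a|^{2j}H(\bar a)$.
\end{proof}

\begin{theorem}\label{directions}
There is a finite measure $\mu$ on $\p X$ such that, for every
$\psi\in C(\p X)$,
\[
\lim_{t\to\infty}e^{-\delta t}\sum_{t_v<t}\psi(u_v)=c\int\psi\,d\mu .
\]
Any measure $\nu$ satisfying \eqref{poisson} equals $\mu$.
\end{theorem}

\begin{proof}
Let $\cE$ be the space of smooth functions $f$ on $\R$ that vanish near
$-\infty$ and satisfy $f^{(k)}(\tau)=O_k(e^{\rho\tau})$ for every
$k\geq0$. Put $L(f)=\delta\int f(\tau)e^{-\delta\tau}d\tau$, so that
$L(f')=\delta L(f)$. If $\alpha<\rho$, then $\p-\alpha$ is invertible
on $\cE$, with inverse
$g\mapsto\int_0^\infty e^{\alpha\sigma}g(\,\cdot-\sigma)\,d\sigma$.
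Hence each $p_Q(\p)$ is invertible on $\cE$.

For $f\in\cE$, Proposition \ref{radial} and dominated convergence give
\[
e^{-\delta t}\sum_vf(t-B_v(x))
=\int f'(\tau)e^{-\delta\tau}a_x(t-\tau)\,d\tau
\longrightarrow cL(f)\phi_0(x).
\]
Shift $t$ by $\log\cosh\dist(o,x)$ and use \eqref{buse}. With
$\Phi(x)=(1-|x|^2)^{-\delta/2}\phi_0(x)$, we obtain
\begin{equation}\label{smooth}
S_t(x):=e^{-\delta t}\sum_vf\bigl(t-t_v-\log|1-u_vx^*|\bigr)
\longrightarrow cL(f)\Phi(x).
\end{equation}
On $|x|\le1/2$, only terms with $t_v<t+C_f$ occur, for a constant
$C_f$. Each partial derivative of $S_t$, of any fixed order, is
therefore bounded there by a constant times
\[
e^{-\delta t}\sum_{t_v<t+C_f}e^{\rho(t-t_v)}
\ll_f\sum_{k\geq0}e^{\rho k-\delta t}\cN(t+C_f-k,o)
\ll_f\sum_{k\geq0}e^{-(\delta-\rho)k}<\infty,
\]
uniformly in $t$. By the Arzel\`a--Ascoli theorem, all derivatives in
\eqref{smooth} converge as well.

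Fix $Q$, $w\in\F^n$ and $g\in\cE$. Take $f=p_Q(\p)^{-1}g$, so that
$L(f)=L(g)/p_Q(\delta)$. Substitute $x=\bar zw$ in \eqref{smooth},
which makes $u_vx^*=(u_vw^*)z$, and apply $Q(\p_z)$ at $z=0$. By Lemma
\ref{derivative},
\begin{equation}\label{moment}
e^{-\delta t}\sum_vg(t-t_v)\,Q(wu_v^*)\longrightarrow
cL(g)\,\frac{Q(\p_z)\Phi(\bar zw)|_{z=0}}{p_Q(\delta)} .
\end{equation}
The span of the functions $u\mapsto Q(wu^*)$ contains
$(\operatorname{Re}wu^*)^k$ for all $w$ and $k$. These are the powers
of all real linear forms, so the span contains every real polynomial on
$\F^n$.

Let $g\geq0$ be nonzero, and consider the positive measure on $\p X$
that places mass $e^{-\delta t}g(t-t_v)/(cL(g))$ at $u_v$ for each $v$.
By \eqref{moment}, all its moments converge as $t\to\infty$, to limits
independent of $g$. By the Weierstrass approximation theorem, these
measures converge weakly to a finite measure $\mu$ independent of $g$.
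The function $1_{(0,\infty)}$ lies between $f_\epsilon$ and
$f_\epsilon(\,\cdot+\epsilon)$. Both belong to $\cE$ and have
$L=1+O(\epsilon)$. This proves the stated limit for $\psi\geq0$, and
hence for all $\psi$.

If $\nu$ satisfies \eqref{poisson}, then
$\Phi(x)=\int|1-ux^*|^{-\delta}d\nu(u)$. Lemma \ref{derivative} with
$f(\tau)=e^{\delta\tau}$ shows that the fraction in \eqref{moment}
equals $\int Q(wu^*)\,d\nu(u)$. So $\nu$ and $\mu$ have the same
moments, and are equal.
\end{proof}

\section{Orbital counting on a light cone}\label{counting}
\begin{proof}[Proof of Theorem \ref{main}]
We claim that for every positive $h\in C(\p X)$,
\begin{equation}\label{star}
\lim_{T\to\infty}T^{-\delta}\,\#\{v\in v_0\Gamma:e^{t_v}h(u_v)<T\}
=c\int h^{-\delta}\,d\mu .
\end{equation}
Choose a finite continuous partition of unity $(\psi_i)$ and numbers
$h_i>0$ such that $h_i\le h\le e^\epsilon h_i$ on the support of
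$\psi_i$. The count lies between
\[
\sum_i\ \sum_{t_v<\log(T/h_i)-\epsilon}\psi_i(u_v)
\qquad\text{and}\qquad
\sum_i\ \sum_{t_v<\log(T/h_i)}\psi_i(u_v).
\]
Apply Theorem \ref{directions} and let $\epsilon\to0$ to get
\eqref{star}.

For $h(u)=e^{B_u(x)}$ the count is $\cN(\log T,x)$. Comparing with
Proposition \ref{radial}, and using $c>0$, we see that $\mu$ satisfies
\eqref{poisson}. Thus \eqref{poisson} has exactly one solution, and
$\mu=\nu$.

Given a norm, take $h(u)=\|(u,1)\|$, so that $\|v\|=e^{t_v}h(u_v)$ for
every null $v$. For $k\in K$ we have $t_{v_0k}=t_{v_0}$, and hence
$\|v_0k\|=e^{t_{v_0}}h(\xi k)$. By Proposition \ref{constant}, we have
$0<c_{\phi_0}<\infty$ and
\[
c\int h^{-\delta}\,d\nu
=c_{\phi_0}\delta^{-1}\int_K\|v_0k\|^{-\delta}\,d\nu(k).
\]
This proves the first formula.

If the norm is $K$-invariant, then $h$ is the constant
$e^{-t_{v_0}}\|v_0\|$, because $K$ is transitive on $\p X$. The count
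is then $\cN(t_{v_0}+\log(T/\|v_0\|),o)$. Propositions \ref{radial} and
\ref{constant} give the second formula.
\end{proof}

\begin{remark}\label{haar}
Suppose $\Lambda\ne\p X$, as for the Apollonian group. Then no multiple
of Haar measure can replace $\nu$ in Theorem \ref{main}. Choose
$u_0\in\p X\setminus\Lambda$ and put $w_0=(u_0,1)/\sqrt2$. Compare the
Euclidean norm $|v|$ with
\[
\|v\|=\max\bigl(|v|,(1+\epsilon)|vw_0^*|\bigr).
\]
For small $\epsilon>0$, these norms differ on the light cone exactly
over a small open neighborhood of $u_0$. By proper discontinuity, only
finitely many orbit vectors have their direction there. So the two
counts agree for large $T$, whereas
$\int_K\|v_0k\|^{-\delta}dk<\int_K|v_0k|^{-\delta}dk$.
\end{remark}

\end{document}
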